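\documentclass[12pt,a4paper]{article}
\usepackage{amsmath, amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Conv}{\operatorname{Conv}}

\begin{document}
\title{Gap vectors of very ample\\ lattice polytopes of dimension three
\thanks{2020 Mathematics Subject Classification. Primary 52B20; Secondary 14M25}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, up to an additive constant, every finite sequence of integers is the
beginning of the gap vector of a very ample lattice polytope of dimension three.
As an application, the unimodality conjecture of Beck, Delgado, Gubeladze and
Micha{\l}ek for very ample polytopes with normal facets fails in every dimension
at least three.
\end{abstract}

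\section*{Introduction}

A very ample line bundle $L$ on a projective toric variety $X$ need not be normally
generated. The failure in degree $t$ is measured by the dimension $\gamma_t$ of the
cokernel of the multiplication map
$$
\mathrm{Sym}^t H^0(X,L)\longrightarrow H^0(X,L^{\otimes t}).
$$
If $P$ is the lattice polytope of $(X,L)$, then $\gamma_t=\gamma_t(P)$ counts the
lattice points of $tP$ which are not sums of $t$ lattice points of $P$. The sequence
$(\gamma_2,\gamma_3,\dots)$ has finitely many nonzero terms and is called the
{\it gap vector} of $P$.

The gap vector of a polygon is zero. The same holds for a nonsingular polytope of
dimension three by a recent theorem (see Curtis and Liu \cite{CL}, who shorten a
first proof communicated by Micha{\l}ek). For singular polytopes, nonzero gap vectors
appear in dimension three (Bruns and Gubeladze \cite[Chapter 2]{BG}), and
Higashitani \cite{Hi} showed that their sum can be any positive integer.
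Beck, Delgado, Gubeladze and Micha{\l}ek \cite{BDGM} studied polytopes fibered in
lattice segments, found among them 3-polytopes with arbitrarily long gap vectors,
and proposed the following.

\medskip
\noindent{\bf Conjecture} (\cite{BDGM}).
{\it The gap vector of a very ample polytope whose facets are normal is unimodal.}
\medskip

In dimension three the condition on facets is automatic, so that the conjecture
concerns all very ample polytopes. Laso\'n and Micha{\l}ek \cite{LM} found
counterexamples of higher dimension, fibered over edge polytopes of graphs.
To our knowledge the case of dimension three has remained open.

We answer it in the following strong form, which says that the successive
differences at the beginning of a gap vector are subject to no condition.

\begin{thm}\label{t1}
Let $a_2,\dots,a_T$ be any integers. Then there exist an integer $A$ and a very ample
lattice polytope $P$ of dimension three such that
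$$
\gamma_t(P)=A+a_t \qquad\mbox{for } 2\le t\le T.
$$
In particular, the gap vector can have arbitrarily many strict local maxima.
\end{thm}

The constant $A$ cannot be omitted, because every lattice polytope of dimension three
satisfies $(t-1)\gamma_{t+1}\le (t+2)\gamma_t$ (Proposition~\ref{p1}).

We deduce Theorem~\ref{t1} from a result which prescribes the whole gap vector.
Call a sequence of integers $(\varphi_t)_{t\ge2}$ {\it convex} if it vanishes for
large $t$ and if $\varphi_t-2\varphi_{t+1}+\varphi_{t+2}\ge0$ for all $t\ge2$.

\begin{thm}\label{t2}
For any three convex sequences $\varphi,\varphi',\varphi''$ there exists a very ample
lattice polytope $P$ of dimension three such that
$$
\gamma_t(P)=\varphi_t+(t-1)\varphi'_t+\binom t2\varphi''_t\qquad\mbox{for all } t\ge2.
$$
\end{thm}

For instance, $(10,9,12,10,0,\dots)$ is a gap vector in dimension three.
We do not claim that every gap vector has this form; Remark~\ref{r1} gives some
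which do not.

The same examples decide the conjecture in all dimensions.

\begin{thm}\label{t3}
For every $d\ge3$, Theorems~\ref{t1} and \ref{t2} hold with a very ample polytope of
dimension $d$ all of whose facets are normal. Hence the conjecture is true in
dimension $d$ if and only if $d\le2$.
\end{thm}

Our 3-polytopes are lattice segmental fibrations in the sense of \cite{BDGM}, and we
count their holes fiber by fiber as in \cite{BDGM} and \cite{LM}. The new point is to
take short fibers over some corners of the base and very long fibers elsewhere.
The long fibers remove all interaction between the corners, so that the
contributions of the corners add up.

The paper is organized in the following way.

In Section 1 we fix notation and bound the growth of a gap vector in dimension three
(Proposition~\ref{p1}).

In Section 2 we describe the holes of a polytope fibered over a polygon in terms of
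intervals (Lemma~\ref{l1}).

In Section 3 we construct a polygon with many separated corners and a polytope over it.

In Section 4 we determine all holes of this polytope (Proposition~\ref{p2}).

In Section 5 we prove Theorems~\ref{t1} and \ref{t2}.

In Section 6 we pass to higher dimension and prove Theorem~\ref{t3}.

\section{Lattice polytopes and their holes.}\label{s1}

Let $P\subset\R^d$ be a lattice polytope, that is, the convex hull of a finite subset
of $\Z^d$.

\begin{dfn}
A {\it hole} of $P$ of degree $t$ is a point of $tP\cap\Z^d$ which is not a sum of
$t$ points of $P\cap\Z^d$. We denote by $\gamma_t(P)$ the number of holes of degree
$t$, and call $P$ {\it normal} if it has no holes.
\end{dfn}

The polytope $P$ is {\it very ample} if, for each vertex $v$, the semigroup
$\R_{\ge0}(P-v)\cap\Z^d$ is generated by $(P-v)\cap\Z^d$. Each element of this
semigroup lies in $t(P-v)$ for all large $t$. Hence $P$ is very ample as soon as
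$\gamma_t(P)=0$ for all large $t$.

A lattice simplex is {\it empty} if its vertices are its only lattice points. Every
lattice polytope has a triangulation into empty simplices. An empty simplex of
dimension at most two is unimodular with respect to the lattice points of its affine
hull. It follows that lattice polygons are normal.

If a sum of $t$ points of $P$ lies in $tF$ for a face $F$, then all the summands lie
in $F$. Thus the holes of $F$ of degree $t$ are exactly the holes of $P$ of degree $t$
lying in $tF$. In particular,
\begin{equation}\label{e1}
\begin{array}{c}
\mbox{the facets of $P$ are normal if and only if, for all $t$,}\\
\mbox{every hole of degree $t$ lies in the interior of $tP$.}
\end{array}
\end{equation}

\begin{prop}\label{p1}
Let $P\subset\R^3$ be a lattice polytope of dimension three. Then
$$
(t-1)\,\gamma_{t+1}(P)\le (t+2)\,\gamma_t(P)\qquad\mbox{for } t\ge2.
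$$
In particular, if $\gamma_\tau(P)=0$ for some $\tau\ge2$, then $\gamma_t(P)=0$ for all
$t\ge\tau$, and $P$ is very ample.
\end{prop}

The last assertion is well known (see \cite{BGT}).

\medskip
{\it Proof.}
We identify $tP$ with the section at height $t$ of the cone over $P\times\{1\}$ in
$\R^4$, and triangulate $P$ into empty simplices. No hole lies in the cone over a
simplex of dimension at most two. Hence each hole lies in the interior of the cone
over a unique tetrahedron $\sigma$. Let $u_1,\dots,u_4$ be the vertices of $\sigma$.
The hole is written uniquely as
$$
w+\sum_{i=1}^4 m_iu_i,\qquad m\in\Z_{\ge0}^4,
$$
where $w=\sum\theta_iu_i$ is a nonzero lattice point with $0\le\theta_i<1$.
All $\theta_i$ are positive since the facets of $\sigma$ are unimodular. Neither $w$
nor $\sum u_i-w$ has height one since $\sigma$ is empty. Therefore $w$ has height two.

Fix $\sigma$ and $w$, and let $O_s$ be the set of $m\in\Z_{\ge0}^4$ with $\sum m_i=s$
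for which $w+\sum m_iu_i$ is a hole. If $m\in O_{s+1}$ and $m_i>0$, then lowering
$m_i$ by one gives an element of $O_s$. Thus
$$
(s+1)\,\#O_{s+1}=\sum_{m\in O_{s+1}}\sum_{i=1}^4 m_i
\le\sum_{m\in O_s}\sum_{i=1}^4(m_i+1)=(s+4)\,\#O_s .
$$
We put $s=t-2$ and sum over all pairs $(\sigma,w)$.
\hfill$\Box$

\section{Polytopes fibered over a polygon.}\label{s2}

Let $\pi:\R^2\times\R\to\R^2$ be the projection. Let $P$ be a lattice polytope of
dimension three and set $B=\pi(P)$. In this section we assume that the fiber of $P$
over each $q\in B\cap\Z^2$ is an interval $I(q)$ with integer endpoints.

\begin{dfn}
A {\it decomposition} of $x\in tB\cap\Z^2$ is a multiset $D=\{q_1,\dots,q_t\}$ of
lattice points of $B$ with sum $x$. We set $I(D):=I(q_1)+\dots+I(q_t)$.
\end{dfn}

\begin{lem}\label{l1}
Let $x\in tB\cap\Z^2$. The fiber of $tP$ over $x$ is the convex hull of
$\bigcup_D I(D)$, where $D$ runs over the decompositions of $x$. The holes of degree
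$t$ over $x$ are the integers in this fiber which lie in no $I(D)$.
\end{lem}

{\it Proof.}
Each $I(D)$ is contained in the fiber. The lower boundary of $P$ is the graph of a
convex function $f$ on $B$, and $B$ is covered by lattice polygons on which $f$ is
affine, namely the images of the lower facets. Choose one containing $x/t$. Since
this polygon is normal, $x$ is a sum of $t$ of its lattice points $q_1,\dots,q_t$.
For this decomposition,
$$
\min I(D)=\sum_{i=1}^t f(q_i)=tf(x/t),
$$
which is the lower end of the fiber. The upper facets give the upper end in the same
way. The second assertion holds because every integer of $I(D)$ is a sum of integers
taken from $I(q_1),\dots,I(q_t)$.
\hfill$\Box$

\medskip
We write $(a)_+:=\max\{a,0\}$.

\begin{rmk}\label{r1}
{\rm In the examples of \cite{BDGM} the base is the unit square, three fibers are
$[0,1]$ and the fourth is $[k,k+1]$ with $k\ge4$. The intervals over a point of $tB$ have length
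$t$, and their lower ends form an arithmetic progression with difference $k$.
There are $\binom{t+3}3$ decompositions of $(t+1)^2$ points, so that
$$
\gamma_t=\left(\binom{t+3}3-(t+1)^2\right)(k-t-1)_+=\binom{t+1}3(k-t-1)_+ .
$$
Letting $k$ grow, we see that the ratio $(t+2)/(t-1)$ in Proposition~\ref{p1} is best
possible even for very ample polytopes. For $k\ge8$ we have $\gamma_3>3\gamma_2$,
which does not happen in Theorem~\ref{t2}.}
\end{rmk}

\section{A polygon with separated corners.}\label{s3}

Fix $r\ge1$ and set $n=4r$. We define
$$
p_i:=\Bigl(i,\ \frac{i(i-1)}2\Bigr)\quad(0\le i\le n),\qquad
B:=\Conv\{p_0,\dots,p_n\}.
$$
Every $p_i$ is a vertex of $B$. The edges are $[p_0,p_n]$ and the primitive segments
$[p_i,p_{i+1}]$. Comparing with the upper edge $[p_0,p_n]$, we see that
\begin{equation}\label{e2}
p_i+(0,s)\in B\qquad\mbox{for } 0\le s\le \frac{i(n-i)}2 .
\end{equation}

For $1\le j\le r$ we call
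$$
C_j:=\{p_{4j-3},\ p_{4j-2},\ p_{4j-1}\}
$$
the $j$-th {\it corner}. A lattice point of $B$ which belongs to no corner is called
{\it ordinary}. The triangles $\Conv C_j$ are pairwise disjoint, as one sees from the
first coordinate.

\begin{lem}\label{l2}
Set $v=p_{4j-2}$, $e=p_{4j-3}-v$ and $e'=p_{4j-1}-v$.
\begin{itemize}
\item[{\rm(1)}] Each lattice point of $B$ is written uniquely as $v+\alpha e+\beta e'$
with integers $\alpha,\beta\ge0$. It belongs to $C_j$ if and only if
$\alpha+\beta\le1$.
\item[{\rm(2)}] The point $v+e+e'$ is an ordinary point of $B$.
\item[{\rm(3)}] The sum of two points taken from different corners is a sum of two
ordinary points.
\end{itemize}
\end{lem}

{\it Proof.}
We have $e=(-1,-(4j-3))$ and $e'=(1,4j-2)$. These vectors form a basis of $\Z^2$ and
generate the cone $\R_{\ge0}(B-v)$. This gives (1). Since $e+e'=(0,1)$, the assertion
(2) follows from (\ref{e2}).

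Let $p_i$ and $p_h$ belong to different corners, with $1\le i<h\le n-1$. Then
$\delta:=h-i-1$ is positive, and
$$
p_i+p_h=q+q',\qquad q:=p_{i+1}+(0,1),\quad q':=p_{h-1}+(0,\delta-1).
$$
Both $(i+1)(n-i-1)$ and $(h-1)(n-h+1)$ are at least $2(\delta+1)$, so that $q$ and
$q'$ lie in $B$ by (\ref{e2}). The point $q$ lies strictly above the parabola through
the vertices, hence it is ordinary. The same holds for $q'$ if $\delta\ge2$.
If $\delta=1$, then $h-1=i+1$ is a multiple of four, and $q'=p_{h-1}$ is again
ordinary.
\hfill$\Box$

\medskip
Now we attach to each corner $C_j$ four positive integers
$c_j,\ l_{j0},\ l_{j1},\ l_{j2}$, and set
$$
k_j:=c_j+1+l_{j1}+l_{j2},\qquad \tau:=2+\max_j c_j,\qquad
H:=\tau\cdot\max_j\,(k_j+l_{j0}).
$$
We define intervals over the lattice points of $B$ by
$$
I(p_{4j-2}):=[k_j,\ k_j+l_{j0}],\quad I(p_{4j-3}):=[0,\ l_{j1}],\quad
I(p_{4j-1}):=[0,\ l_{j2}],
$$
and by $I(q):=[0,H]$ if $q$ is ordinary. Our polytope is
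\begin{equation}\label{e3}
P:=\Conv\bigcup_{q\in B\cap\Z^2}\{q\}\times I(q).
\end{equation}

The fiber of $P$ over $q\in B\cap\Z^2$ is exactly $I(q)$. For a point of a corner this
holds because it is a vertex of $B$. For an ordinary point it holds because
$P\subset B\times[0,H]$. Thus Lemma~\ref{l1} applies to $P$.

\section{Holes over the corners.}\label{s4}

\begin{prop}\label{p2}
The polytope $P$ defined by {\rm(\ref{e3})} is very ample, and for all $t\ge2$
\begin{equation}\label{e4}
\gamma_t(P)=\sum_{j=1}^r\ \sum_{\substack{m_0,m_1,m_2\ge0\\ m_0+m_1+m_2=t-2}}
\bigl(c_j-l_{j0}m_0-l_{j1}m_1-l_{j2}m_2\bigr)_+ .
\end{equation}
Moreover, each fiber of $tP$ contains fewer than $H$ holes.
\end{prop}

{\it Proof.}
The right hand side of (\ref{e4}) vanishes for $t\ge\tau$. By Proposition~\ref{p1},
it suffices to treat the degrees $2\le t\le\tau$.

Fix such a $t$ and a point $x\in tB\cap\Z^2$. We call a decomposition $D$ of $x$
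{\it long} if it contains an ordinary point. The choice of $H$ gives the following.
\begin{itemize}
\item[(i)] If $D$ is long, then $H\in I(D)$. Indeed, the lower end of $I(D)$ is at
most $t\max_j k_j\le H$, and the upper end is at least $H$.
\item[(ii)] If $D$ is not long, then $I(D)\subset[0,H]$.
\end{itemize}
If long decompositions exist, then by (i) the union of their intervals is a single
interval $J$ containing $H$. We distinguish two cases.

\medskip
\noindent
Case (a): No decomposition of $x$ is contained in one corner.

Let $D$ be a decomposition which is not long. It contains points of two different
corners, which we may replace by two ordinary points by Lemma~\ref{l2} (3). We obtain
a long decomposition $D'$. Since the intervals over ordinary points begin at $0$, we
have $\min I(D')\le\min I(D)$. By (i) and (ii), this implies $I(D)\subset I(D')$.
Hence long decompositions exist, and $J$ is the union of the intervals of all
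decompositions. By Lemma~\ref{l1} there is no hole over $x$.

\medskip
\noindent
Case (b): The point $x$ has a decomposition $D_0$ contained in a corner $C_j$.

The index $j$ is determined by $x$, because $x/t\in\Conv C_j$. In the notation of
Lemma~\ref{l2} we have
$$
x=tv+\alpha e+\beta e',\qquad \alpha,\beta\ge0,\quad \alpha+\beta\le t.
$$
Then $D_0$ consists of $t-\alpha-\beta$ copies of $v$, $\alpha$ copies of $v+e$ and
$\beta$ copies of $v+e'$, and it is the only decomposition contained in $C_j$.
We have $I(D_0)=[s,\ s+\ell]$, where
$$
s:=(t-\alpha-\beta)k_j,\qquad
\ell:=(t-\alpha-\beta)l_{j0}+\alpha l_{j1}+\beta l_{j2}.
$$

If $\alpha\beta=0$, then $x/t$ lies on one of the primitive edges $[v,v+e]$ and
$[v,v+e']$ of $B$. Thus $D_0$ is the only decomposition, and there is no hole over $x$.

Assume $\alpha,\beta\ge1$. A decomposition $D\ne D_0$ contains a point outside $C_j$.
By Lemma~\ref{l2} (1), each member of $D$ other than $v$ contributes at least one to
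$\alpha+\beta$, and this point contributes at least two. Hence $D$ contains at least
$t-\alpha-\beta+1$ copies of $v$, so that
\begin{equation}\label{e5}
\min I(D)\ge s+k_j .
\end{equation}
On the other hand, we may replace one pair $v+e,\ v+e'$ in $D_0$ by $v,\ v+e+e'$.
The resulting decomposition is long by Lemma~\ref{l2} (2), and it gives equality in
(\ref{e5}). Therefore $\min J=s+k_j$. By (ii) and (\ref{e5}), the interval $J$
contains $I(D)$ for every $D\ne D_0$.

It follows from Lemma~\ref{l1} that the holes over $x$ are the integers strictly
between $s+\ell$ and $s+k_j$. Set
$(m_0,m_1,m_2)=(t-\alpha-\beta,\ \alpha-1,\ \beta-1)$. The number of these holes is
$$
(k_j-1-\ell)_+=\bigl(c_j-l_{j0}m_0-l_{j1}m_1-l_{j2}m_2\bigr)_+ ,
$$
which is at most $c_j<H$. Summing over $j$, $\alpha$ and $\beta$, we obtain
(\ref{e4}).
\hfill$\Box$

\begin{rmk}\label{r2}
{\rm Two corners suffice to violate unimodality. Take
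$$
(c_1;\,l_{10},l_{11},l_{12})=(4;\,1,1,1),\qquad
(c_2;\,l_{20},l_{21},l_{22})=(6;\,6,6,6).
$$
Then $B=\Conv\{p_0,\dots,p_8\}$. The fibers over $p_1,p_2,p_3$ are
$[0,1]$, $[7,8]$, $[0,1]$, those over $p_5,p_6,p_7$ are $[0,6]$, $[19,25]$, $[0,6]$,
and those over the other lattice points are $[0,200]$. The first corner contributes
$(4,9,12,10)$ and the second $(6,0,0,0)$. Hence
$$
(\gamma_2,\gamma_3,\gamma_4,\gamma_5)=(10,9,12,10),\qquad
\gamma_t=0\quad\mbox{for } t\ge6.
$$}
\end{rmk}

\section{Proof of Theorems.}\label{s5}

{\it Proof of Theorem~\ref{t2}.}
For $c\ge1$ set $h_c(t):=(c+2-t)_+$. The second difference
$h_c(t)-2h_c(t+1)+h_c(t+2)$ equals $1$ for $t=c+1$ and $0$ otherwise. A sequence which
vanishes for large $t$ is determined by its second differences. Hence a convex
sequence $\varphi$ satisfies
$$
\varphi_t=\sum_{c\ge1}(\varphi_{c+1}-2\varphi_{c+2}+\varphi_{c+3})\,h_c(t)
\qquad\mbox{for } t\ge2.
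$$
This is a finite sum with nonnegative integer coefficients.

A corner with $c_j=c$ contributes to (\ref{e4}) the amount
$$
\begin{array}{cl}
h_c(t)&\mbox{if }(l_{j0},l_{j1},l_{j2})=(1,c,c),\\[2pt]
(t-1)\,h_c(t)&\mbox{if }(l_{j0},l_{j1},l_{j2})=(1,1,c),\\[2pt]
\binom t2\,h_c(t)&\mbox{if }(l_{j0},l_{j1},l_{j2})=(1,1,1),
\end{array}
$$
because a term vanishes whenever a variable $m_i$ of weight $c$ is positive.
We expand $\varphi$, $\varphi'$ and $\varphi''$ as above, and take one corner of the
first, second and third kind, respectively, for each summand $h_c$ counted with
multiplicity. Then Proposition~\ref{p2} gives the required polytope. If all three
sequences are zero, we take a unimodular simplex.
\hfill$\Box$

\medskip
{\it Proof of Theorem~\ref{t1}.}
Call a finite sequence of integers $\varphi_2,\dots,\varphi_T$ {\it admissible} if it
is positive and strictly decreasing, and if its second differences are nonnegative.
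An admissible sequence extends to a convex one by
$\varphi_t:=(\varphi_T+T-t)_+$ for $t>T$.

Let $N$ be a positive common multiple of $\binom22,\dots,\binom T2$. For a positive
integer $b$ set
$$
\psi_t:=bN(T+1-t)^2\qquad(2\le t\le T).
$$
The sequence $(T+1-t)^2$ is positive and strictly decreasing, and it has positive
second differences. Thus we can fix $b$ so large that $\varphi_t:=a_t+\psi_t$ is
admissible.

The sequence $1/\binom t2$ has the same three properties. Therefore, for a
sufficiently large multiple $A$ of $N$, the integers
$$
\varphi''_t:=(A-\psi_t)\Big/\binom t2\qquad(2\le t\le T)
$$
also form an admissible sequence. We extend $\varphi$ and $\varphi''$ to convex
sequences, and apply Theorem~\ref{t2} with $\varphi'=0$. For $2\le t\le T$ we obtain
$$
\gamma_t(P)=(a_t+\psi_t)+(A-\psi_t)=A+a_t .
$$
The choice $a_t=(-1)^t$ with $T$ large gives the last assertion.
\hfill$\Box$

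\section{Application.}\label{s6}

We raise the dimension without changing the holes, keeping them in the interior.
Let $P\subset\R^3$ be the polytope (\ref{e3}) and set $S:=\{p_0\}\times[0,H]$.
Since $p_0$ is ordinary, $S$ is contained in $P$. For $d>3$, let
$\varepsilon_1,\dots,\varepsilon_{d-3}$ be the standard basis of $\R^{d-3}$, and define
$$
P_d:=\Conv\Bigl((P\times\{0\})\ \cup\
\bigl(S\times\{\pm\varepsilon_1,\dots,\pm\varepsilon_{d-3}\}\bigr)\Bigr)
\subset\R^3\times\R^{d-3}.
$$
This is a lattice polytope of dimension $d$.

\begin{prop}\label{p3}
The holes of $P_d$ of degree $t$ are the points $(w,0)$, where $w$ is a hole of $P$
of degree $t$. The polytope $P_d$ is very ample, and all its facets are normal.
\end{prop}

{\it Proof.}
For $y\in\Z^{d-3}$ set $|y|=\sum_i|y_i|$. The section of $tP_d$ over $y$ is empty
unless $|y|\le t$. Since $S\subset P$, we may replace equal weights on
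$S\times\{\varepsilon_i\}$ and $S\times\{-\varepsilon_i\}$ in a convex combination by
a weight on $P\times\{0\}$. Hence for $|y|\le t$ the section is
$$
(t-|y|)P+|y|S .
$$
In particular, the lattice points of $P_d$ are those of $P\times\{0\}$ and of the
segments $S\times\{\pm\varepsilon_i\}$. By the same replacement, a point $(w,y)$ is a
sum of $t$ lattice points of $P_d$ if and only if $w$ is a sum of $t-|y|$ lattice
points of $P$ and $|y|$ lattice points of $S$. For $y=0$ we thus find exactly the
holes of $P$.

Assume $y\ne0$, and set $u=t-|y|$. If $u=0$, then there is no hole since $S$ is normal.
Let $u\ge1$. By Lemma~\ref{l1}, a fiber of $uP$ over a lattice point has integer
endpoints, and they are not holes. By Proposition~\ref{p2}, this fiber contains fewer
than $H$ holes. Hence the translates of $[0,|y|H]$ by those integers of the fiber
which are not holes cover the whole corresponding fiber of $uP+|y|S$. Thus there is no
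hole over $y$.

We have shown that $\gamma_t(P_d)=\gamma_t(P)$ for all $t$. In particular, $P_d$ is
very ample.

Let $w$ be a hole of $P$ of degree $t$. The facets of $P$ are polygons, so that $w$
lies in the interior of $tP$ by (\ref{e1}). An affine function which is nonnegative
on $tP_d$ and vanishes at $(w,0)$ therefore vanishes on $\R^3\times\{0\}$. It is then
a linear function of $y$ which is nonnegative at all $\pm\varepsilon_i$, hence it is
zero. Thus $(w,0)$ lies in the interior of $tP_d$, and the facets of $P_d$ are normal
by (\ref{e1}).
\hfill$\Box$

\medskip
{\it Proof of Theorem~\ref{t3}.}
The zero gap vector is realized by a unimodular simplex. All other gap vectors in
Section~\ref{s5} are realized by polytopes $P$ of the form (\ref{e3}). For $d=3$ the
facets of $P$ are polygons and hence normal. For $d>3$ we take $P_d$ and apply
Proposition~\ref{p3}. By Remark~\ref{r2}, the conjecture fails in each of these
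dimensions. For $d\le2$ every gap vector is zero.
\hfill$\Box$

\end{document}
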